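\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bP}{\mathbf P}
\newcommand{\bW}{\mathbf W}
\allowdisplaybreaks
\begin{document}

\title[Continuity estimates with measure data]{Continuity estimates for doubly nonlinear parabolic equations with measure data in the sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded, possibly sign-changing solutions of equations modelled on
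\[\partial_tu-\dv(|u|^{m-1}|Du|^{p-2}Du)=\mu,\qquad p>1,\quad m+p>2,\]
where $\mu$ is a signed measure that may depend on time. We bound their oscillation by a parabolic Wolff potential when $p>\frac{2n}{n+1}$ and, in case $p>2$, $n(m+p-3)+p\ge0$. For all other exponents we exhibit a bounded discontinuous solution whose right-hand side has uniformly vanishing potential.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the interior continuity of solutions to
\begin{equation}\label{eq}
\partial_tu-\dv A(x,t,u,Du)=\mu
\end{equation}
in $\Omega_T=\Omega\times(-T,0)$, where $\Omega\subset\mathbb R^n$, $n\ge2$, and $\mu$ is a signed Radon measure on $\Omega_T$. We fix $p>1$ and $m>2-p$, and write
\[
p'=\tfrac p{p-1},\qquad q=\tfrac{p-1}{m+p-2},\qquad u=|v|^{q-1}v .
\]
Thus $|Dv|^{p-2}Dv$ is a constant multiple of $|u|^{m-1}|Du|^{p-2}Du$. The measurable field $\cA=A(x,t,u,Du)$ is assumed to satisfy
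\begin{equation}\label{str}
\langle\cA,Dv\rangle\ge C_0|Dv|^p-g^{p'},\qquad|\cA|\le C_1|Dv|^{p-1}+g
\end{equation}
almost everywhere, with $C_0,C_1>0$ and $0\le g\in L^{p'}_{\rm loc}(\Omega_T)$.

For $\mu=g=0$ the theory was completed recently. Following \cite{PV,BDL,BDLS,LiS,Sk2} and other works, Cassanello, Henriques, Sch\"atzler and Liao \cite{CHSL} settled the endpoint cases. Bounded solutions are H\"older continuous except in the regions $\{p<\frac{2n}{n+1},\ m+p>3\}$ and $\{p>2,\ n(m+p-3)+p<0\}$, where \cite{CHSL} gives counterexamples.

Less is known in the presence of lower order terms. The elliptic model is the Wolff potential criterion of Kilpel\"ainen and Mal\'y \cite{KM}. For $m=1$ and time-independent data, continuity and pointwise bounds were obtained by Liskevich and Skrypnik \cite{LS,LS2,Sk}. B\"ogelein, Duzaar and Gianazza \cite{BDG} proved continuity estimates for porous medium equations ($p=2$) with nonnegative measures. Upper bounds for time-dependent measures are due to Liskevich, Skrypnik and Sobol \cite{LSS} for $m=1$, $p\ge2$, and to Sturm \cite{St} for doubly degenerate equations.

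The closest result is that of Li \cite{Li}. Call $\mu,g$ \emph{stationary} if $\mu=\mu_0\otimes dt$ and $g=g(x)$, and in that case put
\[
\bW(x,R)=\int_0^R\bigg[\Big(\frac{|\mu_0|(B_r(x))}{r^{n-p}}\Big)^{\frac1{p-1}}
+\Big(\frac1{r^{n-p}}\int_{B_r(x)}g^{p'}dy\Big)^{\frac1p}\bigg]\frac{dr}r .
\]
Li proves that nonnegative bounded solutions are continuous if $m>1$, $2<p<n$, $\mu_0\in L^1_{\rm loc}$ and $\sup_x\bW(x,R)\to0$ as $R\to0$. Time-dependent potentials are explicitly left aside there. We treat such potentials, allow $u$ to change sign, and find all exponents for which a criterion of this kind holds.

Extend $\mu$ and $g$ by zero. For $z=(x,t)$ and $r,d>0$, let
\begin{gather*}
Q_r^d(z)=B_r(x)\times(t-d^{2-p}r^p,t),\qquad\cC_r(z)=B_r(x)\times(t-r^p,t+r^p),\\
\cN(Q,d)=\frac{|\mu|(Q)}d+\frac1{d^2}\iint_Qg^{p'}dx\,dt .
\end{gather*}
With $\sup\emptyset=0$, our potential is
\[
\bP(z,R)=\int_0^Rd_*(z,r)\frac{dr}r,\qquad
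d_*(z,r)=\sup\big\{d\in(0,1]:\cN(Q^d_r(z),d)>r^n\big\}.
\]
The integrand is lower semicontinuous. For $p\ge2$ and $g=0$, $\bP$ is a truncated, backward-in-time version of the potential of \cite{LSS}. For stationary data, $\bP\le\gamma(p)\bW$.

\begin{definition}
A function $u\in L^\infty_{\rm loc}(\Omega_T)$ is a weak solution of \eqref{eq}--\eqref{str} if $v\in L^p_{\rm loc}(-T,0;W^{1,p}_{\rm loc}(\Omega))$, \eqref{str} holds, and \eqref{eq} holds in the sense of distributions.
\end{definition}

By \emph{the data} we mean $\{n,m,p,C_0,C_1\}$. Our main result follows.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{range}
\frac{2n}{n+1}<p\le2,\qquad\text{or}\qquad p>2\ \text{ and }\ n(m+p-3)+p\ge0 .
\end{equation}
Let $u$ be a weak solution with $|v|\le M$ in $\cC_R(z_0)\Subset\Omega_T$. There are $\alpha,\vartheta>0$, depending only on the data, and $C$, depending also on $M$, such that
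\begin{equation}\label{osc}
\essosc_{\cC_r(z_0)}v\le C\Big(\frac rR\Big)^\alpha+C\sup_{z\in\cC_R(z_0)}\bP(z,R)^\vartheta\qquad(0<r\le R).
\end{equation}
For stationary $\mu,g$, the last term can be replaced by $C\sup_{B_R(x_0)}\bW(\cdot,R)$. In particular, the essential oscillation of $u$ at $z_0$ is zero if
\begin{equation}\label{crit}
\lim_{R\downarrow0}\ \sup_{z\in\cC_R(z_0)}\bP(z,R)=0 .
\end{equation}
If \eqref{crit} holds at every point, $u$ has a continuous representative.
\end{theorem}

For bounded $u$, the structure conditions of \cite{Li} imply \eqref{str} with a constant multiple of $g$. So Theorem \ref{main} contains the main theorem of \cite{Li}. To our knowledge, the time-dependent statement is new even for $m=1$, $p\ne2$. The range \eqref{range} is exact, endpoints included.

\begin{theorem}\label{sharp}
Suppose that \eqref{range} fails. Then there are a measurable $a(x,t)$, bounded between two positive constants, and an integrable $f(x)\ge0$ whose potential satisfies $\sup_x\bW(x,R)\to0$ as $R\to0$, such that
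\[
\partial_tu-\dv\big(a(x,t)u^{m-1}|Du|^{p-2}Du\big)=f
\]
has a bounded nonnegative weak solution that is essentially discontinuous at an interior point. If $p\le\frac{2n}{n+1}$, one can arrange $1\le u\le4$.
\end{theorem}

For $p>2$ this holds with $f=0$ and is due to \cite{CHSL}. The new case is $p\le\frac{2n}{n+1}$. It includes the parabolic $p$-Laplacian with a measurable coefficient, for which bounded solutions of the homogeneous equation are H\"older continuous. Thus the potential criterion has a strictly smaller range than the H\"older theory.

The hypothesis on a stationary measure is optimal too. For $p\le n$, a bounded $p$-superharmonic function $v$ gives a stationary solution with $\mu_0=-\Delta_pv$, and it is continuous at $x_0$ only if $\sup_{B_R(x_0)}\bW(\cdot,R)\to0$ \cite[Theorem 4.20]{KM}. We do not claim that \eqref{crit} is necessary for time-dependent data. As in \cite{Li}, boundedness of $u$ is assumed.

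Section 2 contains the energy inequality and sets up two alternatives. Section 3 proves the De Giorgi type lemmas used for both. The alternatives are treated in Sections 4 and 5. Theorems \ref{main} and \ref{sharp} are proved in Sections 6 and 7.

\section{Preliminary material and Caccioppoli inequalities}

In Sections 2--6 we assume $p>\frac{2n}{n+1}$, that is, $p+n(p-2)>0$. The letters $\gamma$ and $c$ denote large and small positive constants. We work with bounded solutions of
\begin{equation}\label{gen}
\partial_tb(w)-\dv\cA=\mu,
\end{equation}
where $b$ is continuous and strictly increasing, and \eqref{str} holds with $w$ in place of $v$. The functions $-w$ and $1-w$ solve equations of the same kind with the same potential. A time is \emph{good} if it is a Lebesgue point of $t\mapsto w(\cdot,t)\in L^1_{\rm loc}$. Almost every time is good.

\begin{lemma}\label{cac}
Let $\psi\ge0$ be Lipschitz and nonincreasing, and of class $C^1$ with $\psi'<0$ on $\{\psi>0\}$. Let $d\Psi=-\psi\,db$, let $k\ge p$, and let $0\le\zeta\le1$ be Lipschitz with compact support in space. For good times $t_1<t_2$, put $E=\{\zeta>0,\ t_1<t<t_2\}$ and $E'=E\cap\{\psi(w)>0\}$. Then
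\begin{align*}
\int\Psi(w)\zeta^kdx\Big|_{t_1}^{t_2}&+c\iint_{E'}|\psi'(w)||Dw|^p\zeta^k
\le\gamma\iint_{E'}\frac{\psi(w)^p}{|\psi'(w)|^{p-1}}\zeta^{k-p}|D\zeta|^p\\
&+\iint_E|\Psi(w)||\partial_t\zeta^k|+\|\psi\|_\infty|\mu|(E)+\gamma\|\psi'\|_\infty\iint_Eg^{p'},
\end{align*}
where $c,\gamma$ depend only on $p,k,C_0,C_1$.
\end{lemma}

\begin{proof}
We use the convexity argument of \cite{AL}. Let $\xi=\zeta^k\chi(t)$, with $0\le\chi\le1$ Lipschitz and compactly supported in $(t_1,t_2)$. Test \eqref{gen} with mollifications of $\varphi=\frac1h\int_t^{t+h}\psi(w)\xi\,ds$. In the limit, the measure contributes at most $\|\psi\|_\infty\int(\frac1h\int_t^{t+h}\xi\,ds)\,d|\mu|$ in absolute value. Since $\psi$ is nonincreasing,
\[
\psi(s)(b(s)-b(s'))\le\Psi(s')-\Psi(s).
\]
Hence $\limsup_{h\to0}\big(-\iint b(w)\partial_t\varphi\big)\le\iint\Psi(w)\partial_t\xi$, and therefore
\[
-\iint\Psi(w)\partial_t\xi+\iint_{E'}|\psi'(w)|\langle\cA,Dw\rangle\xi
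\le\iint_{E'}\psi(w)|\cA||D\xi|+\|\psi\|_\infty|\mu|(E).
\]
Apply \eqref{str} and Young's inequality with weight $|\psi'(w)|$, and let $\chi$ increase to the indicator of $(t_1,t_2)$.
\end{proof}

Given $\rho,\omega,K>0$, $v_-\in\mathbb R$ and a point $(x_0,t_0)$, define
\begin{equation}\label{resc}
\tilde w(y,s)=\frac{w(x_0+\rho y,t_0+K\omega^{2-p}\rho^ps)-v_-}\omega,\qquad
\tilde b(l)=\frac{b(v_-+\omega l)-b(v_-)}{K\omega}.
\end{equation}
Then $\tilde w$ solves \eqref{gen} with $\tilde b$, the same $C_0,C_1$, and rescaled $\mu,g$. If $Q$ is the image of $\tilde Q$, then $\tilde\cN(\tilde Q,d)=\cN(Q,\omega d)/(K\rho^n)$.

\begin{lemma}\label{scale}
There is $n_0=n_0(n,p)$ such that, for $\Theta\ge\max\{K,1/K,\omega\}$ and corresponding points $\tilde z,z$,
\[
\tilde\bP(\tilde z,R)\le\omega^{-1}\Theta^{n_0}\,\bP(z,\Theta^{n_0}\rho R).
\]
For stationary data, $\tilde\bP(\tilde z,R)\le\gamma\omega^{-1}\bW(x,\rho R)$.
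\end{lemma}

\begin{proof}
Suppose that $\tilde d\le1$ and $\tilde\cN(Q_{\tilde r}^{\tilde d}(\tilde z),\tilde d)>\tilde r^n$. With $r=\rho\tilde r$ and $d=\omega\tilde d$, this reads
\[
\cN(Q,d)>Kr^n,\qquad Q=B_r(x)\times(t-Kd^{2-p}r^p,t).
\]
For stationary data $K$ cancels, and solving for $d$ gives the second claim.

In general, put $L=\Theta^{2/(p+n(p-2))}$, $r'=Lr$ and $d'=d/(\Theta L^n)\le1$. Then $(d')^{2-p}(r')^p=\Theta^pd^{2-p}r^p$, so $Q\subset Q_{r'}^{d'}(z)$. It follows that
\[
\cN(Q^{d'}_{r'}(z),d')\ge\Theta L^n\cN(Q,d)>(r')^n .
\]
Hence $\tilde d_*(\tilde z,\tilde r)\le\omega^{-1}\Theta L^nd_*(z,L\rho\tilde r)$. Integration gives the first claim.
\end{proof}

We now describe a solution near one end of its range. Write $\cC_r=\cC_r(0)$.

\begin{definition}
Let $\kappa>0$, $\Lambda\ge4$ and $0<\eps<1/\Lambda$. The class $\cS(\kappa,\Lambda,\eps)$ consists of the solutions $0\le w\le1$ of \eqref{gen} in $\cC_{1/\eps}$ such that $b(0)=0$, $\bP(\cdot,1/\eps)\le\eps$ in $\cC_{1/\eps}$, and
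\begin{equation}\label{H}
\frac1\Lambda\le\frac{b(l)-b(s)}{(l+s)^{\kappa-1}(l-s)}\le\Lambda
\qquad\text{for }\eps\le l\le\frac1\Lambda,\quad0\le s\le1,\quad s\ne l.
\end{equation}
\end{definition}

For this class, constants may depend on $\kappa$ and $\Lambda$. \emph{The number $\eps$ is always chosen last, and every assertion is made for sufficiently small $\eps$.} We write $o(1)$ for a quantity that tends to zero with $\eps$, uniformly in $w$, once the other parameters and a bounded time interval are fixed.

For every fixed bounded set $E$ we have
\begin{equation}\label{small}
|\mu|(E)+\iint_Eg^{p'}=o(1).
\end{equation}
Indeed, for each $z\in\cC_{1/\eps}$ some $r\in[1,2]$ has $d_*(z,r)\le2\eps$. With $d=3\eps$, the left side of \eqref{small} is therefore at most $2^nd$ for $E=Q_1^d(z)$. A fixed bounded set is covered by $\gamma(1+d^{p-2})$ such cylinders, and $d+d^{p-1}\to0$.

The time scale attached to a level $h$ is
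\[
\theta(h)=h^{\kappa+1-p}.
\]
In \emph{the first alternative}, $\kappa\ge p-1$, so $\theta$ stays bounded as $h\downarrow0$. In \emph{the second alternative}, $\kappa<p-1$, so $\theta(h)\to\infty$.

\section{De Giorgi type lemmas}

Since $p-1+\frac pn>1$, we can fix $\lambda\in(0,p-1)$ with
\[
\sigma:=\max\{1,(1+\lambda)(p-1)\}<\sigma_1:=p-1-\lambda+\tfrac pn .
\]
The next lemma is a version of the iteration in \cite{KM,LSS} in which the increments are prescribed in advance by the potential. Only difference quotients of $b$ based at the truncation levels enter, so $b$ may degenerate elsewhere.

\begin{lemma}\label{KM}
Given $\Lambda'\ge1$, there is $N=N(n,p,C_0,C_1,\Lambda')$ with the following property. Let $w$ be a bounded solution of \eqref{gen} in an open set $G$, let $0<d\le1$, and suppose that
\[
(l-s)/\Lambda'\le b(l)-b(s)\le\Lambda'(l-s)\qquad\text{for }l_0-Nd\le l\le l_0,\quad s\le l .
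\]
Then for almost every $z$, the conditions
\[
Q^d_r(z)\Subset G,\qquad\fint_{Q_r^d(z)}(l_0-w)_+^\sigma\le d^\sigma,\qquad\bP(z,r)\le d/4
\]
imply $w(z)\ge l_0-Nd$.
\end{lemma}

\begin{proof}
Step 1: \emph{The cylinders.} Choose $r_j\in[8^{-j}r/2,8^{-j}r]$ such that $\delta_j=d_*(z,r_j)$ is at most twice the integral of $d_*(z,s)\,ds/s$ over this interval. Then $\sum\delta_j\le d/2$. Set
\[
d_j=\max\big\{2^{-j}d,\ 2\max_i2^{-|i-j|}\delta_i\big\},\qquad Q_j=Q_{r_j}^{d_j}(z).
\]
We have $d_0=d$, $\delta_j<d_j\le d$, $\frac12\le d_{j+1}/d_j\le2$ and $\sum d_j\le5d$. In particular,
\begin{equation}\label{adm}
\cN(Q_j,d_j)\le r_j^n .
\end{equation}
Let $Q_j'$ have the same vertex as $Q_j$, half its radius and half its duration. Since $2^{|p-2|}4^{-p}\le\frac12$, we have $Q_{j+1}\subset Q_j'$. Also $|Q_j|\le\gamma|Q_{j+1}|$.

Step 2: \emph{The induction.} Put $l_{j+1}=l_j-N_1d_j$ and $N=5N_1$, with $N_1\ge1$ chosen below. Let $S_j=(l_j-w)_+/d_j$. We claim that
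\begin{equation}\label{ind}
\fint_{Q_j}S_j^\sigma\le2^{n+p}\qquad\text{for all }j .
\end{equation}
This holds for $j=0$. Assume it for some $j$, and use Lemma \ref{cac} with
\[
\psi(s)=1-\Big(1+\frac{(l_j-s)_+}{d_j}\Big)^{-\lambda},\qquad\Psi(s)=\int_s^{l_j}\psi\,db,
\]
and a standard cutoff between $Q_j'$ and $Q_j$. The hypothesis on $b$, at the levels $l_j-d_j$ and $l_j$, gives
\[
cd_j(S_j-1)_+\le\Psi(w)\le\gamma d_jS_j .
\]
Moreover $\psi^p|\psi'|^{1-p}\le\gamma d_j^{p-1}(1+S_j)^\sigma$ and $|\psi'|\le\lambda/d_j$. By \eqref{adm} and \eqref{ind}, the right side in Lemma \ref{cac} is at most $\gamma d_jr_j^n$. So $F=(1+S_j)^{1/e}$, with $e=p/(p-1-\lambda)$, satisfies
\[
\esssup_t\fint_{B_{r_j/2}(x)}F^e+\fint_{Q_j'}\big(r_j^p|DF|^p+F^p\big)\le\gamma,
\]
the supremum being over the times of $Q_j'$.

On a unit cylinder, the parabolic Sobolev inequality \cite[Ch.~I, \S3]{Di} states that
\[
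\iint F^{p(1+e/n)}\le\gamma\Big(\esssup_t\int F^e\Big)^{p/n}\iint(|DF|^p+F^p).
\]
After rescaling it yields $\fint_{Q_j'}S_j^{\sigma_1}\le\gamma$. Consequently
\[
\fint_{Q_{j+1}}S_{j+1}^\sigma\le\gamma\fint_{Q_j'}(S_j-N_1)_+^\sigma\le\gamma N_1^{\sigma-\sigma_1}\le1
\]
for a suitable $N_1$. This proves \eqref{ind}.

Step 3: \emph{Conclusion.} The diameters of $Q_j$ tend to zero, and $l_j\ge l_0-Nd$. By \eqref{ind}, $\fint_{Q_j}(l_0-Nd-w)_+\to0$. Since $w$ is bounded, for almost every $z$ the means of $|w-w(z)|$ over coordinate boxes containing $z$ tend to zero with the diameter, whatever the eccentricity \cite{JMZ}. The lemma follows.
\end{proof}

\begin{lemma}\label{DG}
There are $\nu_0\in(0,1)$ and $c_0>0$ such that the following holds for $w\in\cS(\kappa,\Lambda,\eps)$, fixed $h\in(0,1/\Lambda]$ and $r\in(0,1]$, and almost every $z\in\cC_1$. Let $Q=B_r(x)\times(t-c_0\theta(h)r^p,t)$.
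\begin{enumerate}
\item[(i)] If $|Q\cap\{w<h\}|\le\nu_0|Q|$, then $w(z)\ge h/2$.
\item[(ii)] If $h=1/\Lambda$ and $|Q\cap\{w>h/2\}|\le\nu_0|Q|$, then $w(z)\le h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use \eqref{resc} with $\rho=\omega=1$, $v_-=0$ and $K=h^{\kappa-1}$. The new potential is $o(1)$ by Lemma \ref{scale}. For $h/2\le l\le h$, \eqref{H} shows that the difference quotients of $b/K$ at $l$ are comparable to $1$. This is so for $s<l$ in case (i) and for $s>l$ in case (ii). Apply Lemma \ref{KM} with $d=h/(2N)$, either to $w$ with $l_0=h$ or to $1-w$ with $l_0=1-h/2$. One can take $c_0=(2N)^{p-2}$ and $\nu_0=(2N\Lambda)^{-\sigma}$.
\end{proof}

We next show how to reach the hypothesis of (i). Fix $L\ge1$, let $k=n+p$ and $\zeta=(1-|x|/(2L))_+$, and let $\pi$ be the probability measure proportional to $\zeta^kdx$. For $2\eps\le h\le1/\Lambda$, put
\[
Z_h=\int_0^h(h-l)\,db(l),\quad\Psi_h(s)=\frac1{Z_h}\int_s^1(h-l)_+db(l),\quad y_h(t)=\int\Psi_h(w(\cdot,t))\,d\pi .
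\]
By \eqref{H}, $Z_h$ is comparable to $h^{\kappa+1}$, and
\begin{equation}\label{Psi1}
c(1-s/h)_+^2\le\Psi_h(s)\le\mathbf 1_{[0,h)}(s),\qquad\Psi_h(h/2)\le1-c .
\end{equation}
For the first inequality, restrict the integral to $(s,\frac{s+h}2)$. For the last, use $\int_0^{h/2}(h-l)\,db\ge\frac h2b(\frac h2)$.

The ratio $(2h-l)/(h-l)$ increases on $[0,h)$. Hence, for $s\le h\le1/(2\Lambda)$,
\[
\frac{1-\Psi_{2h}(s)}{1-\Psi_{2h}(h)}=\frac{\int_0^s(2h-l)\,db}{\int_0^h(2h-l)\,db}\le\frac{\int_0^s(h-l)\,db}{\int_0^h(h-l)\,db}=1-\Psi_h(s).
\]
Since $\Psi_{2h}(h)\ge c$, we obtain
\begin{equation}\label{Psi2}
\Psi_{2h}-\Psi_h\ge c(1-\Psi_h)\mathbf 1_{[0,h)} .
\end{equation}
Finally, Lemma \ref{cac} with $\psi=(h-s)_+/Z_h$ and \eqref{small} give, for good times $t'<t''$,
\begin{equation}\label{ode}
y_h(t'')-y_h(t')\le\frac1{\theta(h)}\int_{t'}^{t''}(\gamma I_h-cE_h)\,dt+o(1),
\end{equation}
where
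\[
I_h=\int(1-w/h)_+^p\zeta^{-p}d\pi\le\gamma,\qquad E_h=\int_{\{w<h\}}|Dw/h|^pd\pi .
\]
The constants $c,\gamma$ in \eqref{Psi1}--\eqref{ode} do not depend on $h$.

The following iteration is in the spirit of the Chen--DiBenedetto argument for singular equations \cite[Ch.~IV]{Di}. It applies in both alternatives.

\begin{lemma}\label{shrink}
Given $L\ge1$, $\nu\in(0,\frac14)$ and $\Gamma\ge1$, there are $\tau>0$ and $J\in\mathbb N$, with $J\tau\le5/\Gamma$, such that the following holds. Let $h_0\le1/\Lambda$ and $h_j=2^{-j}h_0$, and let $t_0<\dots<t_J$ be good times with
\[
\tfrac12\tau\theta(h_j)\le t_j-t_{j-1}\le\tau\theta(h_j).
\]
If $y_{h_0}(t_0)\le1-2\nu$, then $y_{h_J}(t_J)\le2\nu$.
\end{lemma}

\begin{proof}
We shall find $\tau\le1/\Gamma$ such that, for $h=h_j$,
\begin{equation}\label{step}
Y:=y_{2h}(t_{j-1})\le1-2\nu\quad\Longrightarrow\quad y_h(t_j)\le\max\{2\nu,\,Y-\Gamma\tau/4\}.
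\end{equation}
The lemma then follows with $J=\lceil4/(\Gamma\tau)\rceil$.

By \eqref{ode}, $y_h\le y_{2h}\le Y+\gamma\tau+o(1)$ at good times in $(t_{j-1},t_j)$. Let $Y_*=\max\{\nu,Y-\Gamma\tau\}$, and consider such a time at which $y_h>Y_*$. Then
\[
\Delta:=y_{2h}-y_h\le(\gamma+\Gamma)\tau+o(1).
\]
From \eqref{Psi1} and \eqref{Psi2},
\[
0\le\pi\{w<h\}-y_h\le\gamma\Delta,\qquad\pi\{h/2<w<h\}\le\gamma\Delta .
\]
For small $\tau$, both $\{w\le h/2\}$ and $\{w\ge h\}$ therefore have $\pi$-measure at least $\nu/2$.

Take a ball $B'\Subset B_{2L}$ with $\pi(B')\ge1-\nu/4$. De Giorgi's isoperimetric inequality \cite[Ch.~I, Lemma 2.2]{Di} on $B'$ and H\"older's inequality give, for almost every time under consideration,
\[
c(\nu,L)\le\int_{\{h/2<w<h\}}|Dw/h|\,d\pi\le E_h^{1/p}(\gamma\Delta)^{1/p'}.
\]
We can thus choose $\tau$, independently of $h$, so that $\gamma I_h-cE_h\le-\Gamma$ at these times.

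If $y_h>Y_*$ at all good times of $(t_{j-1},t_j)$, then \eqref{ode} gives $y_h(t_j)\le Y-\Gamma\tau/2+o(1)$. Otherwise, apply \eqref{ode} from good times with $y_h\le Y_*$ that approach the supremum of all such times in the interval. This gives $y_h(t_j)\le Y_*+o(1)$. In both cases \eqref{step} follows.
\end{proof}

\section{The first alternative}

Here $\kappa\ge p-1$, and we also assume
\begin{equation}\label{sup}
\kappa(n-p)\le n(p-1).
\end{equation}
The strategy is to retain mass in a large ball. For homogeneous equations it is that of \cite{Sk2,CHSL}, and the use of a logarithmic cutoff to reach equality in \eqref{sup} appears in \cite{CHSL}.

\begin{lemma}\label{mass}
Given $T,\nu_1>0$, there are $L\ge2$, $h_0\in(0,1/\Lambda]$ and $\nu_2>0$ with the following property. If $w\in\cS(\kappa,\Lambda,\eps)$ and
\[
|B_2\cap\{w(\cdot,t_*)>1/(2\Lambda)\}|\ge\nu_1
\]
at a good time $t_*\in(-T,1)$, then $|B_L\cap\{w(\cdot,t)\ge h_0\}|\ge\nu_2$ at all good times $t\in(t_*,1)$.
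\end{lemma}

\begin{proof}
By \eqref{sup} we can choose $\xi\in(0,1)$ with $\kappa\xi\le p-1$ and $k:=p/(1-\xi)\ge n$. For $\ell\ge1$, put $L=2e^\ell$, $n_1=1+\frac n{p-1}$, $\delta=e^{-n_1\ell}$, and
\[
\zeta(x)=\min\Big\{1,\frac1\ell\Big(\log\frac L{|x|}\Big)_+\Big\},\qquad\psi(s)=2-\frac{\log(s+\delta)}{n_1\ell}.
\]
Then $\zeta=1$ on $B_2$, $\int|D\zeta|^k\le\gamma\ell^{1-k}$, and $1\le\psi\le3$ on $[0,1]$. So
\[
X(t)=\int\Big(\int_0^{w(x,t)}\psi\,db\Big)\zeta^kdx
\]
is comparable to $\int b(w)\zeta^kdx$.

By \eqref{H}, $b(s)$ is comparable to $s^\kappa$ on $[\eps,1]$. For $\eps\le\delta$ it follows that
\[
\psi(w)^p|\psi'(w)|^{1-p}\le\gamma\ell^{p-1}(w+\delta)^{p-1}\le\gamma\ell^{p-1}\big(b(w)^\xi+\delta^{p-1}\big).
\]
Since $k-p=k\xi$, H\"older's inequality gives
\[
\int\frac{\psi(w)^p}{|\psi'(w)|^{p-1}}\zeta^{k-p}|D\zeta|^p
\le\gamma\ell^{p-1}X^\xi\ell^{(1-k)(1-\xi)}+\gamma\ell^{-1}\delta^{p-1}L^n
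\le\gamma\big(\ell^{-\xi}X^\xi+\ell^{-1}\big).
\]

Fix a good $t\in(t_*,1)$, and let $X^*$ be the supremum of $X$ over the good times in $[t_*,t]$. Then $X^*\ge c\nu_1$. Lemma \ref{cac} and \eqref{small} yield
\[
X(t)\ge X^*-\gamma(T+1)\big(\ell^{-\xi}(X^*)^\xi+\ell^{-1}\big)-o(1)\ge\tfrac12X^*,
\]
if $\ell$ is large in terms of $T$ and $\nu_1$. On the other hand,
\[
X(t)\le\gamma h_0^\kappa|B_L|+\gamma|B_L\cap\{w(\cdot,t)\ge h_0\}|.
\]
It remains to choose $h_0$ small.
\end{proof}

\begin{proposition}\label{fast}
Let $\kappa\ge p-1$ satisfy \eqref{sup}. There are $\delta,\eta,\eps>0$ such that every $w\in\cS(\kappa,\Lambda,\eps)$ satisfies either $w\le\frac12$ a.e.\ in $\cC_\delta$ or $w\ge\eta$ a.e.\ in $\cC_\delta$.
\end{proposition}

\begin{proof}
Put $\theta_0=c_0\theta(1/\Lambda)$ and $\nu_1=\nu_0|B_1|/2$. Choose $\delta\le\frac12$ with $8\delta^p\le\nu_0\theta_0$. Suppose first that
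\[
|B_2\cap\{w(\cdot,t)>1/(2\Lambda)\}|\le\nu_1\qquad\text{for a.e. }t\in(-\theta_0-1,-3\delta^p).
\]
Then the hypothesis of Lemma \ref{DG}(ii), with $r=1$, holds at every $z\in\cC_\delta$. Hence $w\le\frac12$ a.e.\ in $\cC_\delta$.

Otherwise, Lemma \ref{mass} provides $L,h_0$ and $c_*>0$ such that $y_{h_0}\le1-c_*$ at all good times in $(-3\delta^p,1)$. Choose $r\le\frac12$ with $c_0r^p\le\delta^p$. We apply Lemma \ref{shrink} with $\Gamma=5\delta^{-p}$ and some $\nu<\min\{\frac14,c_*/2\}$.

Since $\theta(h_j)\le1$, the chain $t_0,\dots,t_J$ lasts at most $\delta^p$. Every good $t\in(-2\delta^p,1)$ is the last term of such a chain. So $y_{h_J}(t)\le2\nu$, and by \eqref{Psi1},
\[
|B_1\cap\{w(\cdot,t)<h_J/2\}|\le\gamma(L)\nu .
\]
Fix $\nu$ so that $\gamma(L)\nu\le\nu_0|B_r|$. For $z\in\cC_\delta$, the cylinder of Lemma \ref{DG} with $h=h_J/2$ lies in $B_1\times(-2\delta^p,1)$. Part (i) of that lemma gives $w\ge h_J/4$ a.e.\ in $\cC_\delta$.
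\end{proof}

\section{The second alternative}

When $\kappa<p-1$, positivity spreads only after a waiting time. We need this case only for $p>2$.

\begin{proposition}\label{slow}
Let $p>2$ and $\kappa<p-1$. There is $T_0$ such that, for each $T\ge T_0$, there are $\eta,\eps>0$ with the following property. If $w\in\cS(\kappa,\Lambda,\eps)$ and
\[
|B_1\cap\{w(\cdot,t_0)\ge\tfrac12\}|\ge\tfrac12|B_1|
\]
at a good time $t_0\in(-T-1,-T)$, then $w\ge\eta$ a.e.\ in $\cC_{1/2}$.
\end{proposition}

\begin{proof}
Take $L=\Gamma=1$ and $h_0=1/\Lambda$, so that $y_{h_0}(t_0)\le1-c$. For small $\nu$, Lemma \ref{shrink} gives numbers $h_*,T_*$, independent of $T$ and $w$, and a good time $t_*\in(t_0,t_0+T_*)$ with $y_{h_*}(t_*)\le2\nu$. By \eqref{Psi1}, $y_h(t_*)\le\gamma\nu$ for $h\le h_*/2$.

Since $p>2$, \eqref{Psi1} and H\"older's inequality give $I_h\le\gamma y_h^{1-p/k}$, where $k=n+p$. Let $Y$ be the supremum of $y_h$ over the good times in $(t_*,t_*+\delta\theta(h))$. By \eqref{ode}, $Y\le\gamma\nu+\gamma\delta Y^{1-p/k}+o(1)$. Hence
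\[
Y\le\gamma(\nu+\delta^{1+n/p})+o(1).
\]

Define $r$ by $c_0\theta(h/2)r^p=\delta\theta(h)/4$. Then $r$ is a fixed multiple of $\delta^{1/p}$, and $r\le\frac12$ for small $\delta$. Let
\begin{equation}\label{window}
x\in B_{1/2},\qquad t_*+\tfrac14\delta\theta(h)<t<t_*+\delta\theta(h).
\end{equation}
In $B_r(x)\times(t-\frac14\delta\theta(h),t)$, the set $\{w<h/2\}$ has relative measure at most
\[
\gamma\delta^{-n/p}\nu+\gamma\delta+o(1).
\]
Fix $\delta$, and then $\nu$, so that this is at most $\nu_0$. These choices do not involve $h$ or $T$.

Finally, choose $h$ by $\delta\theta(h)=2T$. If $T$ is large, then $h\le h_*/2$ and $T\ge2T_*+2$, so the region \eqref{window} contains $\cC_{1/2}$. Lemma \ref{DG}(i) gives $w\ge h/4$ a.e.\ there.
\end{proof}

\section{Proof of the main result}

Assume \eqref{range}. The function $v$ solves \eqref{gen} with $b(s)=|s|^{q-1}s$. For an interval $I=[v_-,v_-+\omega]$, put $M_I=\max_{s\in I}|s|$, and let $w$ be the rescaling \eqref{resc} of $v$ with $K=M_I^{q-1}$.

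\begin{proposition}\label{red}
There are $\eps,\delta,\eta\in(0,\frac12]$, depending only on the data, with the following property. If $0\le w\le1$ and $\tilde\bP(\cdot,1/\eps)\le\eps$ in $\cC_{1/\eps}$, then $\essosc_{\cC_\delta}w\le1-\eta$.
\end{proposition}

\begin{proof}
Replacing $u$ by $-u$ if necessary, we may assume $M_I=v_-+\omega$. Then $\omega\le2M_I$. The difference quotient of $\tilde b$ between $l$ and $s$ is comparable, with constants depending only on $q$, to
\[
\big((|v_-+\omega l|+|v_-+\omega s|)/M_I\big)^{q-1}.
\]
Let $\eps\le\eps_1$, where $\eps_1$ is small. For a suitable $\Lambda=\Lambda(q)$ we have the following.
\begin{enumerate}
\item[(a)] $1-w\in\cS(1,\Lambda,\eps)$, because $M_I-\omega l\ge M_I/2$ for $l\le\frac14$.
\item[(b)] If $|v_-|\le\eps_1\omega/4$, then $w\in\cS(q,\Lambda,\eps_1)$. Indeed, $M_I$ is comparable to $\omega$, and for $l\ge\eps_1$ the numerator above is comparable to $\omega(l+s)$.
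\item[(c)] If $|v_-|>\eps_1\omega/4$, then $w\in\cS(1,\Lambda_1,\eps)$ for some $\Lambda_1=\Lambda_1(q,\eps_1)$ and small $\eps$. Indeed, $|v_-+\omega l|\ge c\eps_1M_I$ for $l\le\eps_1/8$.
\end{enumerate}

If $p\le2$, then $\kappa=1$ satisfies $\kappa\ge p-1$ and \eqref{sup}. Proposition \ref{fast} applied to $1-w$ gives the result.

Let $p>2$, and consider case (b). If $q\ge p-1$, apply Proposition \ref{fast} to $w$. This is allowed because \eqref{sup} with $\kappa=q$ is exactly $n(m+p-3)+p\ge0$. If $q<p-1$, both $w$ and $1-w$ fall under Proposition \ref{slow}. Choose one $T$ that is admissible for both, and a good time in $(-T-1,-T)$. At that time one of the two functions is at least $\frac12$ on half of $B_1$, and the result follows. This argument fixes $\eps_1$ in terms of the data, and hence $\Lambda_1$.

In case (c), both $w$ and $1-w$ again fall under Proposition \ref{slow}. The same argument applies and fixes $\eps$.
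\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $M\ge1$. Constants denoted by $C$ may depend on $M$. Put
\[
\Pi=\sup_{\cC_R(z_0)}\bP(\cdot,R),\qquad\omega_j=2M(1-\eta)^j,\qquad\rho_j=\delta_1^jR/C_* .
\]
We construct nested intervals $I_j$ of length $\omega_j$, starting with $I_0=[-M,M]$, such that $v\in I_j$ a.e.\ in
\[
V_j=\{z_0+(\rho_jy,\theta_j\rho_j^ps):(y,s)\in\cC_{1/\eps}\},\qquad\theta_j=M_{I_j}^{q-1}\omega_j^{2-p}.
\]

For any such intervals, $M_{I_{j+1}}\ge\max\{\omega_j/4,M_{I_j}-\omega_j\}\ge M_{I_j}/5$. So $\theta_{j+1}/\theta_j$ lies between two positive constants that depend only on the data. For small $\delta_1$, the set $V_{j+1}$ is therefore contained in the image of $\cC_\delta$ under the $j$th scaling.

Since $\omega_j/2\le M_{I_j}\le M$, Lemma \ref{scale} applies with $\Theta_j=C\omega_j^{-|q-1|}$. Require also $\delta_1\le(1-\eta)^{n_0|q-1|}$. Then take $C_*$ so large that $V_0\subset\cC_R(z_0)$ and $\Theta_j^{n_0}\rho_j\le\eps R$ for all $j$. The $j$th rescaled potential satisfies
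\[
\tilde\bP(\cdot,1/\eps)\le C\omega_j^{-1/\vartheta}\,\Pi\quad\text{in }\cC_{1/\eps},\qquad\vartheta=(1+n_0|q-1|)^{-1}.
\]
As long as $\omega_j\ge C\Pi^\vartheta$, Proposition \ref{red} therefore produces $I_{j+1}$.

Each $V_j$ so constructed contains $\cC_{r_j}(z_0)$, where $r_j=\delta_2^jR/C$ and $\delta_2\in(0,1)$ depends only on the data. Whether or not the construction stops, we obtain
\[
\essosc_{\cC_{r_j}(z_0)}v\le\max\{\omega_j,C\Pi^\vartheta\}\qquad\text{for all }j\ge0 .
\]
This is \eqref{osc} with $\alpha=\log(1-\eta)/\log\delta_2$. For stationary data, the second part of Lemma \ref{scale} bounds the rescaled potential by $\gamma\omega_j^{-1}\sup_{B_R(x_0)}\bW(\cdot,R)$, and the same proof gives the linear estimate. Letting $r\to0$ and then $R\to0$ proves the assertions on continuity.
\end{proof}

\section{Sharpness of the range}

If \eqref{range} fails, then $p<n$. Put $\beta=\frac{n-p}{p-1}$. We write $\bW^f$ for the potential of $f\ge0$ with $g=0$, and $\|f\|_*=\sup_x\bW^f(x,\infty)$.

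We begin with $p\le\frac{2n}{n+1}$, which means $\beta\ge n$. The mechanism is as follows. A weak concentrated source can store a large mass, and a time-dependent coefficient can carry enough of that mass to unit scale. Consider
\begin{equation}\label{lin}
\partial_tu-\dv(a(x,t)|Du|^{p-2}Du)\ge f(x)\qquad\text{in }B_2\times(0,T).
\end{equation}
Supersolutions are taken in $C([0,T];L^2(B_2))\cap L^p(0,T;W^{1,p}(B_2))$, where the weak comparison principle holds. A \emph{configuration} is a triple $(T,a,f)$ with $\Lambda^{-1}\le a\le\Lambda$ and with $f\ge0$ bounded and zero outside $B_2$. The next lemma fixes $\Lambda=\Lambda(n,p)$.

\begin{lemma}\label{block}
There are $\Lambda,c_1,\gamma$, depending only on $n,p$, with the following property. For every sufficiently small $H_0>0$ there is a configuration $(T,a,f_0)$ such that
\[
\bW^{f_0}(x,\infty)\le\gamma H_0\qquad\text{for }|x|\ge\tfrac38,
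\]
and every nonnegative solution of \eqref{lin} satisfies $u(\cdot,T)\ge2c_1$ in $B_1$.
\end{lemma}

\begin{proof}
For $0<s\le1$ and $r=|x|\le2$, put
\[
S_s=(s^{p'}+r^{p'})^{-\beta/p'},\qquad\ell(s)=1+\log\frac1s,\qquad\chi=\min\{1,r/s\}^n .
\]
Direct computation gives
\[
r^{n-1}|DS_s|^{p-1}\asymp\chi,\qquad-\Delta_pS_s=n\beta^{p-1}s^{p'}(s^{p'}+r^{p'})^{-1-n/p'},
\]
where $\asymp$ means comparability with constants depending on $n,p$. Since $\beta\ge n$,
\[
\int_0^r(-s\partial_sS_s)\rho^{n-1}d\rho\asymp s^{n-\beta}\chi,\qquad\int_0^rS_s\rho^{n-1}d\rho\le\gamma\ell(s)s^{n-\beta}\chi .
\]
Let $H(s)=\ell(s)^{-\iota}$, with $\iota=\iota(n,p)>0$ small, and choose $s_0$ by $H(s_0)=H_0$. Define
\[
f_0=H_0^{p-1}(1-\Delta_pS_{s_0})\mathbf 1_{B_2}.
\]
Then $\int f_0\le\gamma H_0^{p-1}$, and $f_0\le\gamma H_0^{p-1}$ for $|x|\ge\frac14$. This gives the bound on $\bW^{f_0}$.

For $0\le t\le T_1$, take $a=1$ and $U=(t/T_1)H_0S_{s_0}$. If $T_1$ is large, then $\partial_tU-\Delta_pU\le f_0$.

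For $t\ge T_1$, let $s(t)$ solve $s'=H(s)^{p-2}s^{1+\beta-n}$ with $s(T_1)=s_0$, up to the finite time $T$ at which $s=1$. Put $U=H(s)S_s$. Then
\[
\partial_tU=H^{p-1}s^{\beta-n}\Big(s\partial_sS_s+\frac\iota{\ell(s)}S_s\Big).
\]
For small $\iota$, the estimates above give
\[
\Phi(r,t):=-\int_0^r\partial_tU\,\rho^{n-1}d\rho\asymp H^{p-1}\chi\asymp r^{n-1}|DU|^{p-1}.
\]
Thus $a=\Phi/(r^{n-1}|DU|^{p-1})$ lies in $[\Lambda^{-1},\Lambda]$ with $\Lambda$ independent of $H_0$, and $\partial_tU=\dv(a|DU|^{p-2}DU)$.

So $U-2^{-\beta}$ is a subsolution on $B_2\times(0,T)$, and it is nonpositive on the parabolic boundary. By comparison, $u(\cdot,T)\ge2^{-\beta/p'}-2^{-\beta}=:2c_1$ in $B_1$.
\end{proof}

Say that a configuration \emph{has height} $l$ if every nonnegative solution of \eqref{lin} has essential supremum at least $l$. We use two scalings. Shrinking by $\rho$ multiplies lengths by $\rho$, times by $\rho^p$ and $f$ by $\rho^{-p}$. It preserves heights and $\|f\|_*$. Amplifying by $h$ multiplies $u$ by $h$, times by $h^{2-p}$ and $f$ by $h^{p-1}$. It multiplies $\bW^f$ by $h$. Also, $(\bW^f)^{p-1}$ is subadditive in $f$ by Minkowski's inequality, because $p<2$.

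\begin{lemma}\label{stack}
For every $\eps>0$ there is a configuration of height $2$ with $\|f\|_*\le\eps$.
\end{lemma}

\begin{proof}
Amplify the configuration of Lemma \ref{block} by $h\in(0,1)$, and call the result $(T,a,f_1)$. Let $(T',a',f')$ be any configuration of height $l$. Shrink it by a small $\rho$ and place it in
\[
G=B_{2\rho}(x_1)\times(T,T+\rho^pT'),\qquad|x_1|=\tfrac12 .
\]
Denote its source by $f_\rho$. After time $T$, use its coefficient in $G$ and $a=1$ elsewhere. Together with the source $f_1+f_\rho$, this defines a new configuration.

Step 1: \emph{Its height is $l+c_1h$.} A nonnegative supersolution satisfies $u(\cdot,T)\ge2c_1h$ in $B_1$. For a large $C$ independent of $\rho$, the function
\[
2c_1h\big(1-4^{p'}(|x|-\tfrac34)_+^{p'}\big)-C(t-T)
\]
is a subsolution in $B_1$ for $t>T$. Indeed, its $p$-Laplacian is bounded, and its gradient vanishes in $B_{3/4}$, where the coefficient was changed. It is nonpositive on $\partial B_1$. Hence $u\ge c_1h$ in $G$ if $\rho$ is small. Now $u-c_1h$ is a nonnegative supersolution for the shrunken configuration, and the claim follows.

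Step 2: \emph{Its potential.} In this step $o(1)$ refers to $\rho\to0$. Radii below $\sqrt\rho$ contribute $o(1)$ to $\bW^{f_1}$, since $f_1$ is bounded. Radii above $\sqrt\rho$ contribute $o(1)$ to $\bW^{f_\rho}$, since $\int f_\rho=\rho^{n-p}\int f'$. Minkowski's inequality on each of the two ranges gives, uniformly in $x$,
\[
\bW^{f_1+f_\rho}(x,\infty)\le\bW^{f_1}(x,\infty)+\bW^{f_\rho}(x,\infty)+o(1).
\]
For $|x-x_1|\ge2\sqrt\rho$ the second term is $o(1)$. For the other $x$ the first term is at most $\gamma H_0h$. Therefore
\[
\|f_1+f_\rho\|_*\le\max\big\{h\|f_0\|_*,\ \|f'\|_*+\gamma H_0h\big\}+o(1).
\]

Step 3: \emph{Iteration.} Start with $l=0$ and $f'=0$, and repeat the construction $\lceil2/(c_1h)\rceil$ times, making each error $o(1)$ as small as we wish. We obtain a configuration of height $2$ with
\[
\|f\|_*\le h\|f_0\|_*+\gamma H_0+\eps/3,
\]
where $\gamma$ depends only on $n,p$. Choose first $H_0$ and then $h$.
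\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We work in $B_1\times(-1,1)$, which differs from $\Omega_T$ by a translation in time.

\emph{The case $p\le\frac{2n}{n+1}$.} Take configurations of height $2$ with $\|f_j\|_*^{p-1}\le2^{-j}\eps^{p-1}$, $j\ge1$. Shrink them and translate them in time, so that they occupy disjoint cylinders $G_j\subset B_1\times(0,1)$ converging to the origin. Let $a_0$ be the corresponding coefficient in each $G_j$, and $1$ elsewhere.

Put $f=\sum f_j$. By subadditivity, $\|f\|_*\le\eps$, and in particular $f\in L^1$. Since each $f_j$ is bounded, subadditivity also gives $\sup_x\bW^f(x,R)\to0$ as $R\to0$.

We recall the global Wolff estimate \cite{KM}, \cite[Theorem 2.1]{PhV}. For bounded $F\ge0$, the solution $V\in W_0^{1,p}(B_1)$ of $-\Delta_pV=F$ satisfies $0\le V\le\gamma\|F\|_*$. Apply it to the partial sums of $f$. The corresponding solutions increase and have energy at most $\gamma\eps\|f\|_{L^1}$. So $f\in W^{-1,p'}(B_1)$, and for small $\eps$ the solution $V$ with datum $f$ satisfies $0\le V\le\frac12$.

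Define $\hat a(x,t,s)$ to be $a_0(x,t)$ for $s\le1$, to be $1$ for $s\ge2$, and to be affine in between. Let $w$ solve
\[
\partial_tw-\dv\big(\hat a(x,t,w)|Dw|^{p-2}Dw\big)=f
\]
with zero initial and lateral values. Such a solution exists in $C([-1,1];L^2)\cap L^p(-1,1;W_0^{1,p})$ by Schauder's theorem. Indeed, freezing the last argument of $\hat a$ gives a monotone problem with a unique solution \cite[Ch.~2]{Lions}. The resulting map on $L^1$ has relatively compact range, by the energy estimate and the Aubin--Lions lemma. It is continuous, as one sees by testing the difference of two equations with the difference of their solutions.

Since $f\ge0$, we have $w\ge0$. Subtract the equation of $V$ and test with $(w-V-2)_+$. Because $\hat a=1$ where this function is positive, we get $w\le\frac52$. For $t<0$ we have $\hat a\equiv1$, so $w\le V\le\frac12$ there.

If $w\le1$ a.e.\ in some $G_j$, then $w$ is a nonnegative supersolution for a configuration of height $2$, which is absurd. Hence $\esssup_{G_j}w>1$ for every $j$, and $w$ is essentially discontinuous at the origin. Take $u=1+w$ and $a=\hat a(x,t,w)u^{1-m}$.

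\emph{The case $p>2$, $n(m+p-3)+p<0$.} We include a short self-similar example for completeness; the result is that of \cite[Theorem 1.2]{CHSL}. Here $q\beta>n$. Let $e=\frac p{p-2}$, and put
\[
V(y)=(1+y^e)^{-\beta/e},\qquad\bar a(y)=\frac{\int_0^y\rho^n|(V^q)'(\rho)|\,d\rho}{p\,y^{n-1}|V'(y)|^{p-1}}.
\]
Near $y=0$, the numerator and the denominator are both comparable to $y^{n+e}$. At infinity, both have finite positive limits. So $\bar a$ lies between two positive constants.

With $y=|x|(-t)^{-1/p}$, the function $v=V(y)$ solves
\[
\partial_tv^q=\dv(\bar a(y)|Dv|^{p-2}Dv)\qquad\text{for }t<0 .
\]
Moreover $\int|Dv|^pdx=\gamma(-t)^{n/p-1}$, and $v(\cdot,t)\to0$ in every $L^s_{\rm loc}$, $s<\infty$, as $t\uparrow0$. Extending $v$ by zero for $t\ge0$ thus gives a weak solution $u=v^q$ with $f=0$. Since $v\ge V(1)$ on $\{|x|^p<-t\}$, this solution is essentially discontinuous at the origin.
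\end{proof}

\end{document}
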